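\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\divh}{\operatorname{div}_{H}}
\newcommand{\nh}{\nabla_{\!H}}
\newcommand{\Dh}{\Delta_{H}}
\newcommand{\lso}{L^2_{\overline{\sigma}}(\Omega)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ddt}{\tfrac{d}{dt}}
\DeclareMathOperator{\sgn}{sgn}

\title[Primitive Equations with Horizontal Viscosity]{Primitive Equations with Horizontal Viscosity: Global Solutions for Large Critical Data and the Sharp Threshold for Uniqueness}
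\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $3D$-primitive equations without vertical viscosity in a cylinder $G\times(-h,h)$ with no-slip conditions on the lateral boundary. For arbitrarily large initial data in $L^2(G,L^\infty(-h,h))$, and corresponding forces, we prove the existence of global weak solutions. If the data have in addition half a vertical derivative in $L^2$, then the solution is unique among all weak solutions. Both conditions are scaling critical. In particular, $z$-weak solutions and strong solutions with $H^1$-data are always global, which removes the assumption $\partial_zv_0\in L^q$, $q>2$, made by Cao, Li and Titi and by Hussein, Saal and Wrona. The exponent $1/2$ is sharp: we construct a bounded force, vertically H\"older continuous of every order below $1/2$, which drives two different bounded solutions from rest. The global bound comes from comparing the velocity with a two-dimensional scalar barrier.
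\end{abstract}

\maketitle

\section{Introduction and main results}

Large-scale motions of the ocean and the atmosphere are modelled by the primitive equations, in which the hydrostatic law replaces the vertical momentum balance. If only the horizontal part of the viscosity is kept, then the linear part of the system does not smooth vertically, and the vertical regularity needed by a solution has to come from the data. This paper shows that vertical boundedness suffices for global existence, and that the threshold for uniqueness is one half of a vertical derivative.

\subsection{Primitive equations with only horizontal viscosity}
Let $G\subset\R^2$ be a bounded smooth domain, $h,T\in(0,\infty)$, $\Omega=G\times(-h,h)$ and $\Gamma_l=\partial G\times(-h,h)$. Points of $\Omega$ are written as $(x,z)$, and $\nh$, $\divh$, $\Dh$ act on $x=(x_1,x_2)$. The horizontal velocity $v$, the vertical velocity $w$ and the pressure $p$ satisfy
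\begin{equation}\label{eq:pe}
\left\{\begin{aligned}
\partial_tv+v\cdot\nh v+w\partial_zv-\Dh v+\nh p&=f &&\text{in }(0,T)\times\Omega,\\
\partial_zp=0,\qquad \divh v+\partial_zw&=0&&\text{in }(0,T)\times\Omega,\\
v|_{\Gamma_l}=0,\qquad w|_{z=\pm h}=0,\qquad v(0)&=v_0.
\end{aligned}\right.
\end{equation}
Let $\ov v$ be the vertical mean of $v$, and let $\tilde v=v-\ov v$. The conditions on $w$ amount to
\begin{equation}\label{eq:w}
w=w(v)=-\divh\int_{-h}^zv\,d\xi,\qquad \divh\ov v=0.
\end{equation}
The phase space is therefore $\lso=\{v\in L^2(\Omega)^2\colon \ov v\in L^2_\sigma(G)\}$, where $L^2_\sigma(G)$ is the usual space of solenoidal fields.

\subsection{Previous results}
For full viscosity, weak solutions were constructed by Lions, Temam and Wang \cite{LTW}, and global strong solutions by Cao and Titi \cite{CT}. In that case the condition $v_0,\partial_zv_0\in L^2$ is known to give global well-posedness, see Ju \cite{Ju}.

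For horizontal viscosity, Cao, Li and Titi considered the periodic problem, coupled to a temperature. They proved global well-posedness for $H^2$-data in \cite{CLT16}. In \cite{CLT17} they obtained local solutions for $H^1$-data, and global ones if also $v_0\in L^\infty$ and $\partial_zv_0\in L^q$ for some $q>2$. Problem \eqref{eq:pe} was studied by Hussein, Saal and Wrona \cite{HSW}. For $v_0,\partial_zv_0\in L^2$ they found local $z$-weak solutions, and they showed that these are global if $f=0$ and $\partial_zv_0\in L^q$, $q>2$. The same integrability is assumed for the global results of Li, Titi and Yuan \cite{LTY}. For related systems and settings see \cite{CLTW,FH,SS}.

Below one vertical derivative, Lemari\'e \cite{Lem} proved global well-posedness on $\T^3$ and $\R^2\times\T$ when $\tilde v_0$ is small in the critical space $\mathcal B^{0,1/2}$, that is, $B^{1/2}_{2,1}$ in $z$ with values in $L^2_x$. He also proved uniqueness within the class of solutions having half a vertical derivative. Large data are left open there. We know of no earlier large-data result covering all of $H^1$.

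\subsection{Main results and discussion}
For a function $\theta$ on $\Omega$ we write
\[
|\theta|_q=\|\theta(x,\cdot)\|_{L^q(-h,h)},\qquad |\theta|_{(s)}=\|\theta(x,\cdot)\|_{H^s(-h,h)}.
\]
These are functions of $x$. For $s\in[0,1]$ let $X^s$ be the space of measurable $v\colon\Omega\to\R^2$ with
\[
\|v\|_{X^s}:=\big\|\,|v|_\infty+|v|_{(s)}\big\|_{L^2(G)}<\infty.
\]
The spaces $L^q((0,T),X^s)$ are likewise understood as mixed-norm spaces of measurable functions. Note that $L^\infty(\Omega)^2\subset X^0$, that $\mathcal B^{0,1/2}\subset X^{1/2}$, and that $X^s=H^s((-h,h),L^2(G))^2$ for $s>1/2$. The notions of solution are those of Definition~\ref{def:weak}; no energy inequality is part of them.

\begin{theorem}[Global well-posedness]\label{thm:gwp}
Let $s\in[\frac12,1]$, $v_0\in X^s\cap\lso$ and $f\in L^2((0,T),X^s)$.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:pe} has exactly one weak solution $v$ on $(0,T)$. It satisfies
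\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\|v(t)\|_{X^s}^2+\int_0^T\!\!\int_G\big(|\nh v|_{(s)}^2+|v|_\infty^4\big)\,dx\,dt\le C(\Omega,T,s,v_0,f).
\end{equation}
For fixed $f$, the map $v_0\mapsto v$ is continuous from $X^s\cap\lso$ to $C([0,T],\lso)$.
\item[(b)] If $s=1$, then $v$ is a $z$-weak solution on $(0,T)$ and a strong solution on $(\delta,T)$ for all $\delta\in(0,T)$. If moreover $v_0\in H^1(\Omega)^2$ vanishes on $\Gamma_l$, then $v$ is strong on $(0,T)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Global weak solutions]\label{thm:weak}
Let $s\in[0,\frac12)$, $v_0\in X^s\cap\lso$ and $f\in L^2((0,T),X^s)$. Then \eqref{eq:pe} has a weak solution on $(0,T)$, and every weak solution satisfies \eqref{eq:main}.
\end{theorem}

\begin{theorem}[Non-uniqueness below one half]\label{thm:non}
There is a force $f$ for which \eqref{eq:pe} with $v_0=0$ has two different weak solutions $v_+$ and $v_-$, and such that for every $s\in(0,\frac12)$ the functions $f$, $v_\pm$ and $\nh v_\pm$ are bounded in $C^s([-h,h])$, uniformly in $(t,x)$. In particular, $f\in L^\infty((0,T),X^s)$ for all $s\in[0,\frac12)$.
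\end{theorem}

The case $s=1$ of Theorem~\ref{thm:gwp} is the endpoint $q=2$ of the global theorem of \cite{HSW}, now with large forces. The case $s=\frac12$ is critical, because the $X^0$-norm and the $L^2_x\dot H^{1/2}_z$-seminorm of the datum are invariant under the scalings $v\mapsto\lambda v(\lambda^2t,\lambda x,\mu z)$ of the equations. Theorem~\ref{thm:weak} applies to all bounded data, for instance to layered flows with jumps. All weak solutions satisfy the energy equality (Proposition~\ref{prop:energy}), so no energy criterion can restore uniqueness in Theorem~\ref{thm:non}.

\begin{remark}
The proofs are written so that they also cover the flat torus $G=\T^2$, with $H^1_0(G)=H^1(G)$. Thus in the periodic setting of \cite{Lem} no smallness is needed for global existence and uniqueness. We do not treat the temperature, the time-periodic problem of \cite{HSW}, or existence for general $L^2$-data. Whether uniqueness fails below $s=\frac12$ also for $f=0$ remains open.
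\end{remark}

In \cite{CLT16,CLT17,HSW} the supremum of $v$ is bounded by a logarithmic Sobolev inequality, which involves vertical derivatives. The main new point here is a bound on $|v|_\infty$ which involves none. We compare $v$ with a barrier depending only on $(t,x)$, on which $w\partial_z$ does not act, and we show that the barrier exists globally. The required pressure bound uses the splitting $v=\ov v+\tilde v$ of Cao and Titi \cite{CT}.

Several tools are borrowed. The comparison applies to all weak solutions thanks to the renormalization method of DiPerna and Lions \cite{DL}, which Demmel and Wiedemann \cite{DW} recently used to prove the energy equality for the $2D$ anisotropic Navier--Stokes equations. Vertical regularity is measured with kernels in doubled variables, in the spirit of Bresch and Jabin \cite{BJ}. The difference of two solutions is estimated in $H^{-1/2}_z$ following Iftimie \cite{If} and Paicu \cite{Pa}; for the primitive equations this was done in \cite{Lem}, see also \cite{LLTW}. We include a short proof which allows for lateral boundaries. Finally, the reduction of forced non-uniqueness to a linear problem goes back to Golovkin and Ladyzhenskaya, see \cite{La}. We solve this linear problem as a differential equation in $z$ driven by many small loops, a mechanism akin to Davie's examples \cite{Da} for equations driven by rough paths.

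\subsection{Organization of the paper}
Section~\ref{sec:pre} introduces weak solutions and shows that they are renormalized. The bound on $|v|_\infty$ is derived in Section~\ref{sec:bound}. Theorems~\ref{thm:gwp} and~\ref{thm:weak} are proved in Section~\ref{sec:glob}, and Theorem~\ref{thm:non} in Section~\ref{sec:non}. Section~\ref{sec:ineq} contains the auxiliary inequalities.

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces and notations}\label{sub:not}
We write $\|\cdot\|_q$ for the $L^q$-norm in the space variables on which a function depends, $\|\cdot\|=\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ scalar product. For a compact interval $J\subset[0,T]$ let $G_J=J\times G$, and let $G_T=G_{[0,T]}$. The energy space $\cE(J)$ consists of the scalar or vector valued functions $\theta\in L^2(J,H^1_0(G,L^2(-h,h)))$ which are weakly continuous from $J$ to $L^2(\Omega)$, with
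\[
\|\theta\|_{\cE(J)}^2=\sup_J\|\theta\|^2+\int_J\|\nh\theta\|^2dt .
\]
We put $\cE=\cE([0,T])$.

The following classical facts are used throughout. Let $\cH$ be a separable Hilbert space and $\theta\in L^\infty(J,L^2(G,\cH))\cap L^2(J,H^1_0(G,\cH))$. Then $|\theta|_\cH\in L^4(G_J)$ by \eqref{eq:gn}. If also $\partial_t\theta-\Dh\theta\in L^{4/3}(G_J,\cH)$, then mollification in time shows that $\theta$ is continuous in $L^2$ and that its equation may be tested with $\theta$. The same holds in solenoidal subspaces. A scalar equation may also be tested with $\psi(\theta)$, if $\psi$ is Lipschitz and piecewise $C^1$ with $\psi(0)=0$.

\subsection{Weak, $z$-weak and strong solutions}
To construct solutions we add the term $-\nu\partial_z^2v$, $\nu\in[0,1]$, with Neumann conditions on top and bottom. If $\nu>0$, then $\partial_z\theta\in L^2(J\times\Omega)$ is also required for $\theta\in\cE(J)$, the notation $\|\cdot\|_{\cE(J)}$ being unchanged. All constants will be independent of $\nu$. Problem \eqref{eq:pe} is the case $\nu=0$.

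\begin{definition}\label{def:weak}
Let $v_0\in\lso$ and $f\in L^2((0,T)\times\Omega)^2$. A \emph{weak solution} is a function $v\in\cE$ with values in $\lso$ and $v(0)=v_0$ such that, with $w=w(v)$,
\[
\ddt\langle v,\varphi\rangle+\langle\nh v-v\otimes v,\nh\varphi\rangle+\langle\nu\partial_zv-wv,\partial_z\varphi\rangle=\langle f,\varphi\rangle\quad\text{in }\mathcal D'(0,T)
\]
for all $\varphi\in C_c^\infty(G\times[-h,h])^2$ with $\divh\ov\varphi=0$. For $\nu=0$, it is called \emph{$z$-weak} if $\partial_zv\in L^\infty_tL^2(\Omega)$ and $\nh\partial_zv\in L^2_tL^2(\Omega)$. It is called \emph{strong} if furthermore $\nh v\in L^\infty_tL^2(\Omega)$ and $\partial_tv,\Dh v\in L^2_tL^2(\Omega)$.
\end{definition}

This class of weak solutions contains that of \cite{HSW}.

From here to the end of Section~\ref{sec:glob} we normalize the vertical interval to $(0,\pi)$ by an affine change of $z$. We extend $w$ oddly, and $v$, $f$ and all transported quantities evenly, to $z\in\T=\R/2\pi\mathbb Z$. The vertical norms $|\cdot|_q$ and $|\cdot|_{(s)}$, $0\le s\le1$, are replaced by the equivalent ones on $\T$. Since $w$ vanishes at $0$ and $\pi$, we have $\partial_zw=-\divh v$ on $G\times\T$. Testing with $\varphi(x,z)+\varphi(x,-z)$ shows that the weak formulation holds on $G\times\T$.

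\subsection{Regularity of weak solutions}
Fix a weak solution $v$. For $\theta\in\cE(J)$ define the distribution
\[
\cL\theta=\partial_t\theta+\divh(v\theta)+\partial_z(w\theta)-\Dh\theta-\nu\partial_z^2\theta ,
\]
componentwise for vectors. If $\theta$ does not depend on $z$, then
\begin{equation}\label{eq:flat}
\cL\theta=\partial_t\theta-\Dh\theta+v\cdot\nh\theta .
\end{equation}
Let $\theta_\eps=\varrho_\eps*\theta$ denote a standard mollification in $z$ only.

\begin{lemma}[Renormalization]\label{lem:ren}
Let $\theta\in\cE(J)$ be scalar, and let $\cL\theta=g$ be a function with $|g|_1\in L^{4/3}(G_J)$.
\begin{enumerate}
\item[(a)] We have
\[
\partial_t\theta_\eps+v\cdot\nh\theta_\eps+w\partial_z\theta_\eps-\Dh\theta_\eps-\nu\partial_z^2\theta_\eps=g+R_\eps,
\]
where $|R_\eps|_1\to0$ in $L^{4/3}(G_J)$ as $\eps\to0$.
\item[(b)] Let $\beta(\sigma)=\int_0^\sigma(\sigma-\tau)\beta''(\tau)\,d\tau$, where $\beta''\ge0$ is locally bounded and lower semicontinuous. Let $t_0<t$ in $J$. If $\beta(\theta(t_0))$ and $g\beta'(\theta)$ are integrable, then
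\[
\int\beta(\theta(t))+\int_{t_0}^t\!\int\beta''(\theta)\big(|\nh\theta|^2+\nu|\partial_z\theta|^2\big)=\int\beta(\theta(t_0))+\int_{t_0}^t\!\int g\beta'(\theta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\divh(v\theta)=v\cdot\nh\theta-\theta\partial_zw$, the remainder is
\begin{multline*}
R_\eps=g_\eps-g+v\cdot\nh\theta_\eps-(v\cdot\nh\theta)_\eps+(\theta\partial_zw)_\eps\\
+\int\varrho_\eps'(\zeta)\big(w(z)-w(z-\zeta)\big)\theta(z-\zeta)\,d\zeta .
\end{multline*}
Fix $(t,x)$. The last integral is bounded in $L^1(\T)$ by $C|\partial_zw|_2|\theta|_2$. It converges in $L^1(\T)$ to $-\theta\partial_zw$ for smooth functions, and hence by density in general. So $|R_\eps|_1\to0$ almost everywhere, and
\[
|R_\eps|_1\le C\big(|g|_1+|v|_2|\nh\theta|_2+|\nh v|_2|\theta|_2\big)\in L^{4/3}(G_J).
\]
Dominated convergence gives the claim.

(b) For fixed $\eps$ we have $\partial_t\theta_\eps-\Dh\theta_\eps\in L^{4/3}(G_J,L^2(\T))$. Assume first that $\beta''\in C_c(\R)$, so that $\beta'$ is bounded. Test (a) with $\beta'(\theta_\eps)$. The transport terms integrate to zero because $(v,w)$ is divergence free, and $\eps\to0$ gives the identity. In general, take $0\le\beta_j''\in C_c(\R)$ increasing to $\beta''$. Then $\beta_j$ and $|\beta_j'|$ increase to $\beta$ and $|\beta'|$, and we conclude by monotone and dominated convergence.
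\end{proof}

Set $Q=\divh\ov{\tilde v\otimes\tilde v}$. As $|v|_2\in L^4(G_T)$, we have $Q\in L^{4/3}(G_T)\cap L^2((0,T),H^{-1}(G))$, with norms at most $C\|v\|_\cE^2$. Test functions independent of $z$ show that $\ov v$ is a weak solution of the two-dimensional Navier--Stokes equations
\begin{equation}\label{eq:bar}
\partial_t\ov v+\ov v\cdot\nh\ov v-\Dh\ov v+\nh p=\ov f-Q .
\end{equation}
Test functions with vertical mean zero are subject to no constraint, and they give
\begin{equation}\label{eq:tilde}
\cL\tilde v=-\tilde v\cdot\nh\ov v+Q+\tilde f .
\end{equation}

\begin{proposition}[Energy equality]\label{prop:energy}
Every weak solution lies in $C([0,T],L^2)$ and satisfies
\[
\|v(t)\|^2+2\int_0^t\big(\|\nh v\|^2+\nu\|\partial_zv\|^2\big)=\|v_0\|^2+2\int_0^t\langle f,v\rangle,\qquad t\in[0,T].
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:ren}(b) with $\beta(\sigma)=\sigma^2/2$ to the components of \eqref{eq:tilde}. This is allowed because the right-hand side lies in $L^{4/3}(G_T,L^2(\T))$. Add \eqref{eq:bar} tested with $\ov v$ over $G\times\T$. The coupling terms cancel, since $\langle Q,\tilde v\rangle=0$ and $\langle Q,\ov v\rangle=-\langle\tilde v\cdot\nh\ov v,\tilde v\rangle$. Thus the equality holds. In particular $\|v(t)\|$ is continuous, and weak continuity implies strong continuity.
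\end{proof}

\section{Global \textit{a priori} bound}\label{sec:bound}

\subsection{A two-dimensional barrier}
Let $J=[t_0,t_1]\subset[0,T]$. Let $a\in L^4(G_J)$ and $b,F\in L^2(G_J)$ be non-negative, and let $K\in W^{1,4/3}(J)$ be non-decreasing with $K\ge1$. Our barrier is $K(t)+n(t,x)$, where
\begin{equation}\label{eq:barrier}
\begin{gathered}
\partial_tn-\Dh n=(a+2K+2n_+)|\nh n|+4b(K+n_+)+F-K',\\
n|_{\partial G}=0,\qquad n(t_0)=n_0\in L^2(G),
\end{gathered}
\end{equation}
and $n_+=\max\{n,0\}$.

\begin{lemma}[The barrier equation]\label{lem:barrier}
Problem \eqref{eq:barrier} has a maximal solution $n$, which is continuous in $L^2(G)$ and lies in the energy space on compact subintervals of its interval of existence. If $n_+\in L^4_{t,x}$ on that whole interval, then $n$ exists on $J$.

Moreover, let $m=\|n_+\|$ and $D=\|n_+\|_{H^1(G)}$. There are $\eps_0,C_1>0$, depending only on $G$, such that at almost all times with $m\le\eps_0$
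\begin{equation}\label{eq:m}
(m^2)'+D^2+2K'\|n_+\|_1\le C_1\big(K^2+\|a\|_4^4+\|b\|^2\big)m^2+2\|4Kb+F\|\,m .
\end{equation}
\end{lemma}

\begin{proof}
Let $I=[t_0,t_0+\tau]$ and $\|n\|_Y=\|n\|_{L^4(G_I)}+\|\nh n\|_{L^2(G_I)}$. By the energy estimate and \eqref{eq:gn}, the Dirichlet heat equation with zero initial value and source $g$ has a solution with $\|n\|_Y+\|n\|_{\cE(I)}\le C\|g\|_{L^{4/3}(G_I)}$, where $C$ is independent of $\tau$. The right-hand side $\mathcal R(n)$ of \eqref{eq:barrier} satisfies, with all norms over $G_I$,
\[
\|\mathcal R(n)-\mathcal R(\hat n)\|_{L^{4/3}}\le C\big(\|a+2K\|_{L^4}+\|b\|_{L^2}+\|n\|_Y+\|\hat n\|_Y\big)\|n-\hat n\|_Y .
\]
As $\tau\to0$, the norms of the coefficients, $\|\mathcal R(0)\|_{L^{4/3}}$ and $\|e^{(t-t_0)\Dh}n_0\|_Y$ tend to zero. The contraction principle in a small ball of $Y$ gives a local solution.

Suppose $n_+\in L^4_{t,x}$ up to the maximal time. Testing with $n$ and using \eqref{eq:absorb} shows that $n\in Y$ up to that time. Then $\mathcal R(n)\in L^{4/3}$, so $n$ has a limit in $L^2(G)$ and can be continued unless $t_1$ has been reached.

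To obtain \eqref{eq:m}, test with $n_+$. By \eqref{eq:gn} we have $2\int n_+^2|\nh n_+|\le C_0mD^2$, and we set $\eps_0=1/(4C_0)$. Further, $2K\int n_+|\nh n_+|\le\frac18D^2+8K^2m^2$. The terms $an_+|\nh n_+|$ and $4bn_+^2$ are estimated by \eqref{eq:absorb}.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
Let $v$ be a weak solution, and let $n\in\cE(J)$ solve \eqref{eq:barrier}. Let $y=(y_1,y_2)\in\cE(J)$ be such that $\cL y$ is a function and
\[
|\cL y|\le b|\tilde y|+F,\qquad |v|\le a+|y|,\qquad |y(t_0)|\le K(t_0)+n_0 .
\]
Then $|y(t)|_\infty\le2(K(t)+n_+(t))$ almost everywhere in $G$, for every $t\in J$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_4$ be the functions $(\pm y_i-n)/K$. Let $\phi_j=(\theta_j-1)_+$ and $\phi=(\phi_1,\dots,\phi_4)$. Then $\phi(t_0)=0$ and
\begin{equation}\label{eq:y}
|y|\le2(K+n_+)+2K|\phi|,\qquad |\tilde y|\le4(K+n_+)+2K\big(|\phi|+\ov{|\phi|}\big).
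\end{equation}
By \eqref{eq:flat}, \eqref{eq:barrier} and \eqref{eq:y},
\begin{align*}
\cL(\pm y_i-n)&\le b|\tilde y|+F+(a+|y|)|\nh n|-(\partial_tn-\Dh n)\\
&\le K'+2K|\nh n||\phi|+2Kb\big(|\phi|+\ov{|\phi|}\big).
\end{align*}
Hence
\[
\cL\theta_j\le\tfrac{K'}K(1-\theta_j)+2|\nh n||\phi|+2b\big(|\phi|+\ov{|\phi|}\big).
\]
We have $|\cL\theta_j|_2\in L^{4/3}(G_J)$ and $|\phi|_2\in L^4(G_J)$. So Lemma~\ref{lem:ren}(b) applies with $\beta(\sigma)=\frac12(\sigma-1)_+^2$. Since $K'(1-\theta_j)\phi_j\le0$, summation over $j$ gives
\[
\tfrac12\ddt\|\phi\|^2+\|\nh\phi\|^2\le C\int_G\big(|\nh n|+b\big)|\phi|_2^2\,dx .
\]
Now \eqref{eq:absorb} and Gr\"onwall's lemma yield $\phi=0$, and \eqref{eq:y} is the claim.
\end{proof}

\subsection{Bound on the vertical supremum}

\begin{proposition}[Global bound]\label{prop:bound}
Let $\nu\in[0,1]$, $v_0\in X^0\cap\lso$ and $f\in L^2((0,T),X^0)$. Every weak solution satisfies
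\[
\sup_{t\in[0,T]}\big\||v(t)|_\infty\big\|+\big\||v|_\infty\big\|_{L^4(G_T)}\le C(\Omega,T,v_0,f).
\]
The constant can be chosen uniformly along any sequence of initial data converging in $X^0$.
\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded by a constant as in the statement. By Proposition~\ref{prop:energy}, $\|v\|_\cE$ is bounded. Let $r=r(t,x)\in\R^2$ solve the linear problem
\[
\partial_tr+\ov v\cdot\nh r-\Dh r=\ov f-Q,\qquad r|_{\partial G}=0,\qquad r(0)=\ov v_0 .
\]
Since $\divh\ov v=0$ and the right-hand side is bounded in $L^2((0,T),H^{-1}(G))$, the Galerkin method provides a solution with bounded $\|r\|_\cE$. Put $q=\ov v-r$ and $y=\tilde v+r$. Then $q$ is independent of $z$, $\|q\|_\cE$ is bounded, and \eqref{eq:flat} and \eqref{eq:tilde} give
\begin{equation}\label{eq:Ly}
v=y+q,\qquad \tilde y=\tilde v,\qquad \cL y=f-\tilde y\cdot\nh q,\qquad y(0)=v_0 .
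\end{equation}
This equation contains no pressure.

\textit{Step 1 (Short times).}
Consider \eqref{eq:barrier} on $[0,\tau]$ with
\[
a=|q|,\qquad b=|\nh q|,\qquad F=|f|_\infty,\qquad n_0=(|v_0|_\infty-K)_+,
\]
where $K\ge1$ is constant and $\tau\le\min\{T,K^{-2}\}$. As long as $m\le\eps_0$, \eqref{eq:m} implies
\[
m(t)\le C_2\big(\|n_0\|+\sqrt\tau\,\|4Kb+F\|_{L^2(G_T)}\big),
\]
with $C_2$ independent of $K$ and $\tau$. Choose first $K$ large and then $\tau$ small, so that the right-hand side is at most $\eps_0/2$. Both choices can be made uniformly along a sequence of data converging in $X^0$.

By continuity $m\le\eps_0/2$ persists, and \eqref{eq:m} bounds $n_+$ in the energy space. So $n$ exists on $[0,\tau]$, and Lemma~\ref{lem:comp} gives $|y|_\infty\le2(K+n_+)$. Since $v=y+q$, this proves the proposition on $[0,\tau]$. Furthermore, there is $t_0\in(0,\tau)$ at which $n_+$, $q$ and $\ov v$ are bounded in $H^1_0(G)$. Hence
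\begin{equation}\label{eq:t0}
\big\||y(t_0)|_\infty\big\|_8+\big\||v(t_0)|_\infty\big\|_8+\|\ov v(t_0)\|_{H^1}\le C .
\end{equation}
From now on $J=[t_0,T]$.

\textit{Step 2 ($L^8$-estimate).}
For $k\ge1$ let $\beta$ be as in Lemma~\ref{lem:ren}(b) with $\beta''(\sigma)=\min\{|\sigma|,k\}^6$, and let $\gamma(\sigma)=\int_0^\sigma\sqrt{\beta''}$. The functions $\beta$, $\sigma\beta'$ and $\gamma^2$ are all comparable to $\sigma^2\beta''$, uniformly in $k$. Since $|\beta'(\sigma)|$ increases with $|\sigma|$, it follows that
\[
|\hat\sigma||\beta'(\sigma)|\le C\big(\beta(\sigma)+\beta(\hat\sigma)\big),\qquad\sigma,\hat\sigma\in\R .
\]
Use this with $\sigma=y_i$ and $\hat\sigma=y_j,\ov y_j,1$, together with Jensen's inequality $\beta(\ov y_j)\le\ov{\beta(y_j)}$. For $\psi=(\gamma(y_1),\gamma(y_2))$, Lemma~\ref{lem:ren}(b) and \eqref{eq:Ly} give
\[
\ddt\sum_i\int\beta(y_i)+\|\nh\psi\|^2\le C\int_G\big(|\nh q|+|f|_\infty\big)|\psi|_2^2\,dx+C\int_G|f|_\infty\,dx .
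\]
By \eqref{eq:absorb}, \eqref{eq:t0} and Gr\"onwall's lemma, $\int\beta(y_i)$ is bounded on $J$ uniformly in $k$. Letting $k\to\infty$, we find that $y$, and hence $\tilde v=\tilde y$, is bounded in $L^\infty(J,L^8)$.

\textit{Step 3 (Estimate on the pressure).}
Let $\theta$ be one of $\tilde v_1$, $\tilde v_2$, $\tilde v_1+\tilde v_2$. By \eqref{eq:tilde} and $|Q|\le C|\tilde v|_2|\nh v|_2$,
\[
\int|\cL\theta||\theta|^3\le C\big(\|\nh v\|\,\|\tilde v\|_8^4+\|f\|\,\|\tilde v\|_6^3\big),
\]
and this is bounded in $L^1(J)$. Lemma~\ref{lem:ren}(b) with $\beta(\sigma)=\sigma^4$ therefore bounds $\nh(\theta^2)$ in $L^2(J,L^2)$. By polarization, $Q$ is bounded in $L^2(G_J)$.

Weak solutions of the two-dimensional Navier--Stokes equations are unique. For an initial value in $H_0^1\cap L^2_\sigma$ and a force in $L^2(G_J)$ they are bounded in $H^1(J,L^2)\cap L^2(J,H^2)$ in terms of these data, see \cite[Chapter III, Theorems 3.2 and 3.10]{Te}. So \eqref{eq:bar} holds on $J$ with $\nh p$ bounded in $L^2(G_J)$. Adding \eqref{eq:bar} and \eqref{eq:tilde} gives
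\[
\cL v=f-\nh p\quad\text{on }J .
\]

\textit{Step 4 (A global barrier).}
Consider \eqref{eq:barrier} on $J$ with $a=b=0$, $F=|f|_\infty+|\nh p|$, $n_0=(|v(t_0)|_\infty-K_0)_+$ and
\[
K(t)=K_0\exp\Big(\kappa\int_{t_0}^t\omega^{3/2}\Big),\qquad\omega(t)=1+\|F(t)\| .
\]
The constants $\kappa,K_0\ge1$, with $K_0^{-2}\le\eps_0$, are chosen below. Since $\omega$ is bounded in $L^2(J)$, we have $K\in W^{1,4/3}(J)$. We claim that $\mu:=K^2m$ stays below $1$.

While $\mu\le1$, we have $m\le\eps_0$ and \eqref{eq:m} holds. Nash's inequality $m^2\le C\|n_+\|_1D$ and the elementary bound $D^2+\lambda/D\ge\lambda^{2/3}$ give
\[
D^2+2K'\|n_+\|_1\ge c\,(K'm^2)^{2/3}=c\,\kappa^{2/3}\omega K^{-2}\mu^{4/3}
\]
with $c=c(G)>0$. Multiplying \eqref{eq:m} by $K^4$, we obtain
\[
(\mu^2)'\le\omega K^2\big(C_1\mu^2+2\mu-c\kappa^{2/3}\mu^{4/3}\big)+4\kappa\omega^{3/2}\mu^2 .
\]
Here $4\kappa\omega^{3/2}\le\omega K^2+4\kappa^2\omega^2K_0^{-2}$. Fix $\kappa$ with $c\kappa^{2/3}2^{-4/3}\ge C_1+3$. Then
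\[
(\mu^2)'\le4\kappa^2K_0^{-2}\omega^2\qquad\text{at almost all times with }\tfrac12\le\mu\le1 .
\]
Since $(\sigma-K_0)_+^2\le K_0^{-6}\sigma^8$, \eqref{eq:t0} gives $\mu(t_0)^2\le CK_0^{-2}$. Fix $K_0$ so large that $\mu(t_0)\le\frac12$ and $4\kappa^2K_0^{-2}\int_J\omega^2\le\frac14$. By continuity, $\mu^2\le\frac12$ on the whole interval of existence, which proves the claim.

As $K$ is bounded, \eqref{eq:m} now bounds $n_+$ in the energy space, and $n$ exists on $J$. Lemma~\ref{lem:comp}, applied to $v$ in place of $y$, gives $|v|_\infty\le2(K+n_+)$ on $J$.
\end{proof}

\section{Global solutions}\label{sec:glob}

We write $\hat\theta_j$ for the vertical Fourier coefficients and $\langle j\rangle=\max\{1,|j|\}$. We use the norms $|\theta|_{(s)}^2=\sum_j\langle j\rangle^{2s}|\hat\theta_j|^2$, $s\in\R$.

\subsection{Propagation of vertical regularity}
For $\alpha\in(0,4]$ and $\delta\in(0,1)$ let $k(\zeta)=(\delta+|\zeta|)^{-\alpha}$ on $[-\pi,\pi]$, extended periodically. This function is Lipschitz, and its derivative $\dot k$ satisfies $|\zeta||\dot k(\zeta)|\le4k(\zeta)$ for $|\zeta|\le\pi$. Set
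\[
[\theta]_{\alpha,\delta}^2=\int_G\int_{\T^2}k(z-z')|\theta(x,z)-\theta(x,z')|^2\,dz\,dz'\,dx
=2\pi\sum_j\lambda_{\alpha,\delta}(j)\|\hat\theta_j\|^2,
\]
where $\lambda_{\alpha,\delta}(j)=\int_{-\pi}^\pi k(\zeta)|e^{ij\zeta}-1|^2d\zeta$.

\begin{proposition}[Estimate on vertical differences]\label{prop:diff}
Under the assumptions of Proposition~\ref{prop:bound}, every weak solution satisfies
\[
\sup_{[0,T]}[v]_{\alpha,\delta}^2+\int_0^T[\nh v]_{\alpha,\delta}^2\le C\Big([v_0]_{\alpha,\delta}^2+\int_0^T[f]_{\alpha,\delta}^2\Big).
\]
The constant depends only on $\Omega$, $T$ and the bound in Proposition~\ref{prop:bound}.
\end{proposition}

\begin{proof}
Let $M=|v|_\infty\in L^4(G_T)$. A prime denotes evaluation at $z'$ instead of $z$, and we put $d=v_\eps-v_\eps'$. Apply Lemma~\ref{lem:ren}(a) to \eqref{eq:tilde}, and subtract the equations at $z$ and $z'$. All terms independent of the vertical variable cancel. Moving $(v_\eps-v)\cdot\nh v_\eps$ into the remainder, we get
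\begin{multline*}
\partial_td-\Dh d-\nu(\partial_z+\partial_{z'})^2d+v_\eps\cdot\nh d+d\cdot\nh v_\eps'+(w\partial_z+w'\partial_{z'})d\\
=f-f'+R_\eps-R_\eps',
\end{multline*}
where still $|R_\eps|_1\to0$ in $L^{4/3}(G_T)$.

Test with $k(z-z')d$. As $|kd|\le2\delta^{-\alpha}M$, the contribution of the remainders tends to zero in $L^1(0,T)$ as $\eps\to0$. The term with $\nu$ is non-negative, since $\partial_z+\partial_{z'}$ annihilates $k(z-z')$. Integration by parts in $x$ gives
\[
\int k\,(d\cdot\nh v_\eps')\cdot d=-\int k\,v_\eps'\cdot\divh(d\otimes d).
\]
In the vertical transport term we integrate by parts first in $(z,z')$ and then, using \eqref{eq:w}, in $x$:
\begin{align*}
\int k\,(w\partial_z+w'\partial_{z'})\tfrac{|d|^2}2
&=-\int\tfrac{|d|^2}2\big((\partial_zw+\partial_{z'}w')k+(w-w')\dot k\big)\\
&=\int\tfrac{|d|^2}2\divh B=-\int(B\cdot\nh d)\cdot d .
\end{align*}
Here $B=(v+v')k+\dot k\int_{z'}^zv\,d\xi$ with $|z-z'|\le\pi$, so that $|B|\le6Mk$.

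Thus each of the three transport terms is bounded by $C\int kM|d||\nh d|$. By \eqref{eq:absorb}, with $\cH$ the $L^2$-space on $\T^2$ with weight $k$,
\[
\ddt[v_\eps]_{\alpha,\delta}^2+[\nh v_\eps]_{\alpha,\delta}^2\le C\big(1+\|M\|_4^4\big)[v_\eps]_{\alpha,\delta}^2+[f]_{\alpha,\delta}^2+o(1),
\]
where $o(1)\to0$ in $L^1(0,T)$ and $C$ is independent of $\alpha$ and $\delta$. Apply Gr\"onwall's lemma and let $\eps\to0$.
\end{proof}

\subsection{Existence}
The next statement contains Theorem~\ref{thm:weak}.

\begin{proposition}[Existence and regularity]\label{prop:ex}
Let $s\in[0,1]$, $v_0\in X^s\cap\lso$ and $f\in L^2((0,T),X^s)$. Then \eqref{eq:pe} has a weak solution on $(0,T)$, and every weak solution satisfies \eqref{eq:main}. The constant is uniform along sequences of initial data converging in $X^s$.
\end{proposition}

\begin{proof}
\textit{Step 1 (Regularity).}
For $s=0$, \eqref{eq:main} follows from Propositions~\ref{prop:energy} and~\ref{prop:bound}. For $0<s<1$, the numbers $\lambda_{1+2s,\delta}(j)$ increase, as $\delta\downarrow0$, to a limit comparable to $|j|^{2s}$. For $s=1$, the substitution $\zeta=\delta\sigma$ shows that $\delta\lambda_{4,\delta}(j)\le cj^2$ and $\delta\lambda_{4,\delta}(j)\to cj^2$, with $c=\int_\R\sigma^2(1+|\sigma|)^{-4}d\sigma$. In both cases Proposition~\ref{prop:diff} and Fatou's lemma give the remaining part of \eqref{eq:main}.

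\textit{Step 2 (Approximation).}
For $\nu>0$ a weak solution $v^\nu$ is obtained by the Galerkin method as in \cite{LTW}. Indeed, the approximations are bounded in $L^\infty_tL^2\cap L^2_tH^1(\Omega)$, and their pairings with each basis function are bounded in $H^1(0,T)$. So a subsequence converges strongly in $L^2_tL^2$, while the vertical velocities converge weakly. This suffices for the non-linear terms in Definition~\ref{def:weak}.

\textit{Step 3 (Convergence).}
By Proposition~\ref{prop:energy}, $\|v^\nu\|_\cE$ is bounded and $\nu\partial_zv^\nu\to0$ in $L^2_tL^2$. For each test function $\varphi$, the function $\langle v^\nu,\varphi\rangle$ is bounded in $H^1(0,T)$. Hence along a sequence $\nu\to0$ we have $v^\nu(t)\rightharpoonup v(t)$ in $L^2$ uniformly in $t$, with $v\in\cE$. Also $\nh v^\nu\rightharpoonup\nh v$ and $w(v^\nu)\rightharpoonup w(v)$ in $L^2_tL^2$.

Each coefficient $\hat v^\nu_j$ is bounded in $L^2_tH^1_0(G)$ and converges strongly in $L^2_tH^{-1}(G)$. Therefore it converges strongly in $L^2(G_T)$. For $|j|\ge1/\delta$ we have
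\[
\delta\lambda_{2,\delta}(j)\ge\frac1{4\delta}\int_{-\delta}^\delta|e^{ij\zeta}-1|^2d\zeta\ge1-\sin1 .
\]
So Proposition~\ref{prop:diff} gives
\[
\sup_{\nu,t}\sum_{|j|\ge1/\delta}\|\hat v_j^\nu(t)\|^2\le C\Big(\delta[v_0]_{2,\delta}^2+\int_0^T\delta[f]_{2,\delta}^2\Big).
\]
The right-hand side tends to zero as $\delta\to0$, because $\delta\lambda_{2,\delta}(j)\le8$ and $\delta\lambda_{2,\delta}(j)\to0$ for each $j$. Thus $v^\nu\to v$ strongly in $L^2_tL^2$, and $v$ is a weak solution of \eqref{eq:pe}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:gwp}(a)]
By Proposition~\ref{prop:ex}, only uniqueness and continuous dependence remain. Let $v$ and $v^*$ be weak solutions with force $f$ and initial data in $X^{1/2}$. Put $U=v-v^*$, $W=w(U)$, $w=w(v)$ and
\begin{align*}
A&=|v|_{(1/2)}+|v^*|_{(1/2)},&B&=|\nh v|_{(1/2)}+|\nh v^*|_{(1/2)},\\
E&=|U|_{(-1/2)},&D&=|\nh U|_{(-1/2)} .
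\end{align*}
Then $|\nh A|\le B$ and $|\nh E|\le D$. Both solutions satisfy \eqref{eq:main} with $s=\frac12$. So $\|A\|$ is bounded, $\gamma:=1+\|B\|^2$ is integrable in time, and $\|A\|_4^4\le C\gamma$. Constants may depend on these bounds.

\textit{Step 1 (Estimate in $H^{-1/2}_z$).}
Define $\phi$ by $\hat\phi_j=\langle j\rangle^{-1}\hat U_j$, so that $\divh\ov\phi=0$. By Subsection~\ref{sub:not}, the equation for $U$ may be tested with the partial Fourier sums of $\phi$. We have $|v\otimes U+U\otimes v^*|_2\le CA^2\in L^2(G_T)$ and $|wU+Wv^*|_2\in L^{4/3}(G_T)$, whereas $|\partial_z\phi|_2\le|U|_2\in L^4(G_T)$. We may thus pass to the limit in the partial sums:
\begin{equation}\label{eq:U}
\pi\ddt\|E\|^2+2\pi\|D\|^2=\langle v\otimes U+U\otimes v^*,\nh\phi\rangle+\langle Wv^*,\partial_z\phi\rangle+\langle wU,\partial_z\phi\rangle .
\end{equation}
The coefficients of $\partial_z\phi$ are $i\sgn(l)\hat U_l$. Symmetrization gives
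\[
\int_\T wU\cdot\partial_z\phi\,dz=\pi i\sum_{j,l}(\sgn j+\sgn l)\,\hat w_{-j-l}\,\hat U_j\cdot\hat U_l .
\]
Only pairs with $jl\ge0$ and $m=j+l\ne0$ contribute. For given $m$ there are $|m|+1$ of them, and they satisfy $\langle j\rangle\langle l\rangle\le m^2$. By the Cauchy--Schwarz inequality the sum is at most $C|w|_{(3/2)}E^2\le CBE^2$.

For the other terms note that $|\nh\phi|_{(1/2)}=D$. Also $|W|_{(1/2)}\le CD$, since $W$ is odd and $\partial_zW=-\divh U$. Apply Lemma~\ref{lem:tri} with third factor $U$ or $\partial_z\phi$. For any $L\ge e^2$ it bounds these terms by $C\int_GAD(LE^2+e^{-L}A^2)^{1/2}dx$. Young's inequality and \eqref{eq:absorb} turn \eqref{eq:U} into
\[
\ddt\|E\|^2+\|D\|^2\le C\gamma\|E\|^2+CL\|AE\|^2+C\gamma e^{-L}.
\]

\textit{Step 2 (Osgood argument).}
Let $\ell=\log L\ge2$, with conjugate exponent $\ell'$. By \eqref{eq:gn} and Young's inequality,
\begin{align*}
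CL\|AE\|^2\le CL\|A\|_{2\ell}^2\|E\|_{2\ell'}^2
&\le CL\ell\,\big(\gamma\|E\|^2\big)^{1/\ell'}\|E\|_{H^1}^{2/\ell}\\
&\le\|E\|^2+\|D\|^2+(CL\ell)^{\ell'}\gamma\|E\|^2 .
\end{align*}
Since $\ell'-1\le2/\log L$, we have $(CL\ell)^{\ell'}\le C'L\log L$. Hence for almost every $t$ and all $L\ge e^2$
\[
\ddt\|E\|^2\le C\gamma\big(L\log L\,\|E\|^2+e^{-L}\big).
\]
For $\delta>0$ choose $L=L(t)=-\log(\|E(t)\|^2+\delta)$. As long as $L\ge e^2$ we get $L'\ge-C\gamma L\log L$, that is,
\[
\log\log L(t)\ge\log\log L(0)-C\|\gamma\|_{L^1(0,T)} .
\]
If $L(0)$ is large, this persists on $[0,T]$. Therefore $\sup_t\|E(t)\|\to0$ as $\|E(0)\|^2+\delta\to0$. This proves uniqueness. Continuous dependence follows as well, since $\|U\|^2\le C\|A\|\|E\|$ and the bounds are uniform along convergent sequences of data.
\end{proof}

\subsection{Strong solutions}

\begin{proof}[Proof of Theorem~\ref{thm:gwp}(b)]
By \eqref{eq:main}, $v$ is $z$-weak and $a:=|v|_{(1)}\in L^4(G_T)$. Let $\mathcal V$ be the space of $V\in\lso$ which belong to $H^1_0(G,L^2_z)$, and let $\mathcal A$ be the self-adjoint operator in $\lso$ given by the form $\|\nh V\|^2$ on $\mathcal V$. It acts as the Stokes operator on $\ov V$ and as the Dirichlet operator $-\Dh$ on $\tilde V$, so its domain embeds into $H^2(G,L^2_z)$. Thus the solution of $\partial_tV+\mathcal AV=g$ on $J=[t_0,t_1]$ satisfies
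\[
\|V\|_{*}:=\sup_J\|V\|_{\mathcal V}+\|(\partial_tV,\nh^2V)\|_{L^2(J,L^2)}\le C\big(\|V(t_0)\|_{\mathcal V}+\|g\|_{L^2(J,L^2)}\big),
\]
with $C$ independent of $J\subset[0,T]$.

The linear operator $\mathcal BV=v\cdot\nh V+w(V)\partial_zv$ obeys $|\mathcal BV|_2\le Ca|\nh V|_2$. By \eqref{eq:gn},
\[
\|\mathcal BV\|_{L^2(J,L^2)}\le C\|a\|_{L^4(G_J)}\|V\|_* .
\]
Let $v(t_0)\in\mathcal V$, and let $\mathbb P$ be the orthogonal projection onto $\lso$. Split $[t_0,T]$ into finitely many intervals on which the $L^4$-norm of $a$ is small. A Neumann series on each of them gives a solution of
\[
\partial_tV+\mathcal AV+\mathbb P\mathcal BV=\mathbb Pf,\qquad V(t_0)=v(t_0),
\]
on $[t_0,T]$ with $\|V\|_*<\infty$. The function $v$ solves the same linear problem in the energy space. Testing the difference with $V-v$ and using \eqref{eq:absorb} gives $V=v$. Finally, $v(t_0)\in\mathcal V$ holds for almost every $t_0$, and for $t_0=0$ under the additional assumption on $v_0$.
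\end{proof}

\section{Non-uniqueness below half a derivative}\label{sec:non}

We return to the vertical interval $(-h,h)$. The flow constructed here consists of infinitely many layers accumulating at the bottom, and of their mirror images at the top. Each layer is stirred during its own time interval. It amplifies the vertical velocity produced earlier by the layers below it.

We may assume that $G$ contains the closed disc of radius $2\rho$ about $0$. Let $Z$ be the Banach space of $\Psi\colon G_T\to\R^2$ with $\|\Psi\|_Z=\|\Psi\|_{L^\infty}+\|\nh\Psi\|_{L^\infty}<\infty$. Let $\cK g$ be the solution of $(\partial_t-\Dh)\cK g=g$ in $G_T$ with zero initial and boundary values. By Lemma~\ref{lem:heat}, $\cK\colon L^\infty(G_T)^2\to Z$ is bounded. Operator norms refer to $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:non}]
\textit{Step 1 (Reduction to a linear problem).}
We look for a field $V$ with $\divh V=0$, vanishing on $\Gamma_l$ and at $t=0$, and for a non-zero $\Psi\in C^\infty([-h,h],Z)$ with $\Psi(\pm h)=0$, such that $U=\partial_z\Psi$ satisfies
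\begin{equation}\label{eq:lin}
U+\cK\big(V\cdot\nh U+U\cdot\nh V\big)=\cK\big((\divh\Psi)\,\partial_zV\big),\qquad z\in(-h,h).
\end{equation}
Then $w(V)=0$, $\ov U=0$ and $w(U)=-\divh\Psi$. So \eqref{eq:lin} is the linearization of \eqref{eq:pe} at $V$, with zero pressure and zero initial value. As the non-linearity is quadratic, both $v_\pm=V\pm U$ solve \eqref{eq:pe} with $p=0$, $v_0=0$ and
\begin{equation}\label{eq:f}
f=\partial_tV-\Dh V+V\cdot\nh V+U\cdot\nh U-(\divh\Psi)\,\partial_zU .
\end{equation}

\textit{Step 2 (Building blocks).}
Let $n\ge n_0$ be an integer, with $n_0$ large. The constants $c,C>0$ are independent of $n$. Let $J_n=(2^{-n},2^{1-n})$, and for real $\lambda\ge1$ let $B_\lambda$ be the disc about $0$ of radius $(2-1/\lambda)\rho$.

Choose a radial $\chi_n\in C_c^\infty(B_n)$ equal to $1$ on $B_{n-1/4}$. Choose smooth $\eta_{n,1},\eta_{n,2}$ with integral $1$, compactly supported in the first and second half of $J_n$, respectively. With $x^\perp=(-x_2,x_1)$ set
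\[
V_{n,i}(t,x)=\eta_{n,i}(t)\chi_n(x)x^\perp,\qquad i=1,2 .
\]
These fields are divergence free, and we may assume that their $C^2$-norms are at most $e^{Cn}$. Omitting the index $n$, define operators on $Z$, of norm at most $e^{Cn}$, by
\[
T_i\Psi=\cK(V_{n,i}\divh\Psi),\qquad S_i\Psi=\cK(V_{n,i}\cdot\nh\Psi+\Psi\cdot\nh V_{n,i}).
\]
Put $\mathcal F_n=(T_2+S_2)T_1$ and $\Phi_n=(T_2+S_2)\cK V_{n,1}$. We claim that
\begin{equation}\label{eq:chain}
1\le\|\Phi_n\|_Z\le e^{Cn},\qquad\|\mathcal F_n\Phi_{n+1}+4\Phi_n\|_Z\le e^{-n^3}.
\end{equation}

Consider times $t\le2^{2-n}$, and call an error negligible if it is at most $\exp(Cn-c2^nn^{-4})$. The radii of $B_{n-1}$, $B_{n-1/2}$ and $B_{n-1/4}$ differ by at least $cn^{-2}$. By Lemma~\ref{lem:heat}, on $B_{n-1/2}$ the field $\cK V_{n,1}$ equals $(\int_0^t\eta_{n,1})x^\perp$ up to a negligible error in $W^{1,\infty}$. Now $\divh x^\perp=0$, $x^\perp\cdot\nh x^\perp=-x$, and $\int_0^t\eta_{n,1}=1$ on the support of $\eta_{n,2}$. Hence $\Phi_n=\cK g$, where $|g|\le e^{Cn}$, and where $g+2\eta_{n,2}x$ is negligible on $B_{n-1/2}$.

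A second application of Lemma~\ref{lem:heat} shows that $\divh\Phi_n+4$ is negligible on $J_{n-1}\times B_{n-1}$. This gives the lower bound in \eqref{eq:chain}. It also gives the last estimate there, because $V_{n,1}$ is supported in $J_n\times B_n$ and
\[
\mathcal F_n\Phi_{n+1}+4\Phi_n=(T_2+S_2)\cK\big(V_{n,1}(\divh\Phi_{n+1}+4)\big).
\]

\textit{Step 3 (One layer).}
Set
\[
\Lambda_n=e^{n^3},\qquad k_n=\lceil e^{n^{7/2}}\rceil,\qquad A_n=(\Lambda_n/k_n)^{1/2}.
\]
Fix a smooth $1$-periodic curve $\gamma=(\gamma_1,\gamma_2)$ which vanishes near the integers and satisfies $\int_0^1\gamma_1\gamma_2'=1$. Write $\gamma\cdot S=\gamma_1S_1+\gamma_2S_2$, and similarly $\gamma\cdot T$. For
\begin{equation}\label{eq:V}
V=A_n\big(\gamma_1(\sigma)V_{n,1}+\gamma_2(\sigma)V_{n,2}\big),
\end{equation}
with $\sigma$ a non-constant affine function of $z$, equation \eqref{eq:lin} reads
\begin{equation}\label{eq:ode}
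(I+A_n\gamma\cdot S)\,\partial_\sigma\Psi=A_n(\gamma'\cdot T)\Psi .
\end{equation}
Since $A_ne^{Cn}\to0$, this is a linear ordinary differential equation in $Z$ with small, smooth, periodic coefficients. Let $\cM_n(\sigma)$ be its fundamental solution with $\cM_n(0)=I$, and write $\cM_n(1)=I+\cN_n$.

We claim that $\cN_n^2=0$. Let $Z_0\subset Z$ be the closed subspace of functions vanishing before the midpoint of $J_n$. The operators $T_2,S_2$ map $Z$ into $Z_0$, and $T_1,S_1$ vanish on $Z_0$. So \eqref{eq:ode} induces equations on $Z_0$ and on $Z/Z_0$, namely
\[
\partial_\sigma\Psi=A_n\gamma_i'\,(I+A_n\gamma_iS_i)^{-1}T_i\Psi ,
\]
with $i=2$ and $i=1$, respectively. Their solutions are $\Psi(\sigma)=E_i(A_n\gamma_i(\sigma))\Psi(0)$, where $E_i'(\alpha)=(I+\alpha S_i)^{-1}T_iE_i(\alpha)$ and $E_i(0)=I$. They return to $\Psi(0)$ at $\sigma=1$. Hence $\cN_n$ vanishes on $Z_0$ and maps $Z$ into $Z_0$, which proves the claim. Consequently
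\begin{equation}\label{eq:mono}
\cM_n(j+\sigma)=\cM_n(\sigma)(I+j\cN_n),\qquad j=0,1,2,\dots
\end{equation}

Two Picard iterations in \eqref{eq:ode} give
\[
\cN_n=A_n^2\int_0^1\big((\gamma'\cdot T)(\gamma\cdot T)-(\gamma\cdot S)(\gamma'\cdot T)\big)d\sigma+O(A_n^3e^{Cn}).
\]
We have $\int\gamma_i\gamma_i'=0$, $\int\gamma_1\gamma_2'=-\int\gamma_2\gamma_1'=1$ and $T_1T_2=S_1T_2=0$. So the integral equals $\mathcal F_n$. Define
\[
P_n=-\frac{\cM_n(k_n)}{4\Lambda_n}=-\frac{I+k_n\cN_n}{4\Lambda_n}=-\tfrac14\mathcal F_n+O(\Lambda_n^{-1}+A_ne^{Cn}).
\]
With \eqref{eq:chain} we obtain
\begin{equation}\label{eq:P}
\|P_n\|\le e^{Cn},\qquad\|P_n\Phi_{n+1}-\Phi_n\|_Z\le e^{Cn-n^3}.
\end{equation}

\textit{Step 4 (Matching the layers).}
By \eqref{eq:P} and telescoping, the limit $\Theta_n=\lim_{m\to\infty}P_n\cdots P_{m-1}\Phi_m$ exists in $Z$, and
\[
\|\Theta_n-\Phi_n\|_Z\le\sum_{m\ge n}e^{Cm^2-m^3}\le\tfrac12
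\]
if $n_0$ is large. So $\Theta_n\ne0$ and $\Theta_n=P_n\Theta_{n+1}$. The elements $\Psi_n=\Theta_n\prod_{m=n_0}^{n-1}(-4\Lambda_m)^{-1}$ therefore satisfy
\begin{equation}\label{eq:Psi}
\Psi_n=\cM_n(k_n)\Psi_{n+1},\qquad0<\|\Psi_n\|_Z\le Ce^{-cn^4}.
\end{equation}

Let $z_n=-h+2^{-n}h$. On $[z_{n+1},z_n]$ put $\sigma=k_n(z-z_{n+1})/(z_n-z_{n+1})$, define $V$ by \eqref{eq:V}, and set $\Psi=\cM_n(\sigma)\Psi_{n+1}$. On $[z_{n_0},0]$ set $V=0$ and $\Psi=\Psi_{n_0}$. Extend $V$ and $\Psi$ evenly to $z\in(0,h)$. By \eqref{eq:Psi} the pieces fit together, and near each $\pm z_n$ we have $V=0$ and $\Psi$ constant. Both sides of \eqref{eq:lin} are odd in $z$, so \eqref{eq:lin} holds on $(-h,h)$.

\textit{Step 5 (Regularity).}
By \eqref{eq:ode}, \eqref{eq:mono} and \eqref{eq:Psi}, on the $n$-th layer
\[
\|\partial_z^j\Psi\|_Z\le C_j(2^nk_n)^{j+1}e^{-cn^4},
\]
which tends to zero as $n\to\infty$ for every $j$. So $\Psi\in C^\infty([-h,h],Z)$ with $\Psi(\pm h)=0$. Since $\Psi\ne0$, also $U\ne0$.

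Let $0<s<\frac12$. On the $n$-th layer the vertical $C^s$-norms of $V$, $\nh V$, $\Dh V$ and $\partial_tV$ are at most
\[
e^{Cn}A_nk_n^s\le\exp\big(Cn+\tfrac12n^3-(\tfrac12-s)n^{7/2}\big),
\]
which tends to zero. These functions vanish at the interfaces, so they are bounded in $C^s([-h,h])$ uniformly in $(t,x)$. The same follows for $v_\pm$, $\nh v_\pm$ and, by \eqref{eq:f}, for $f$.

By \eqref{eq:lin}, $U=\cK g$ with $g$ bounded on $(0,T)\times\Omega$. Hence $v_\pm\in\cE$ and $v_\pm(0)=0$. Finally, $w(v_\pm)v_\pm\to0$ uniformly as $z\to\pm h$, so integration by parts in $z$ produces no boundary terms. Thus $v_+\ne v_-$ are weak solutions in the sense of Definition~\ref{def:weak}.
\end{proof}

\section{Some inequalities}\label{sec:ineq}

\begin{lemma}[Two-dimensional interpolation]\label{lem:gn}
There is $C=C(G)$ such that for $\theta\in H^1(G)$ and $2\le q<\infty$
\begin{equation}\label{eq:gn}
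\|\theta\|_q\le C\sqrt q\,\|\theta\|^{2/q}\|\theta\|_{H^1}^{1-2/q},\qquad\|\theta\|^2\le C\|\theta\|_1\|\theta\|_{H^1}.
\end{equation}
If $\cH$ is a separable Hilbert space, $\theta\in H^1(G,\cH)$, $a\in L^4(G)$, $b\in L^2(G)$ and $\eps>0$, then
\begin{multline}\label{eq:absorb}
\int_G\big(a|\theta|_\cH|\nh\theta|_\cH+b|\theta|_\cH^2\big)dx\\
\le\eps\|\nh\theta\|_{L^2(G,\cH)}^2+C_\eps\big(1+\|a\|_4^4+\|b\|^2\big)\|\theta\|_{L^2(G,\cH)}^2,
\end{multline}
with $C_\eps$ independent of $\cH$.
\end{lemma}

\begin{proof}
On $\R^2$, \eqref{eq:gn} consists of the Gagliardo--Nirenberg inequality with the growth of the constant given in \cite{Oz}, and of Nash's inequality. Both carry over to $G$ by extension. Since $|\nh|\theta|_\cH|\le|\nh\theta|_\cH$, we may apply \eqref{eq:gn} with $q=4$ to $|\theta|_\cH$. H\"older's and Young's inequalities then give \eqref{eq:absorb}.
\end{proof}

\begin{lemma}[Vertical tri-linear estimate]\label{lem:tri}
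For $a,b\in H^{1/2}(\T)$, $g\in L^2(\T)$ and $L\ge1$,
\[
\Big|\int_\T abg\,dz\Big|\le C|a|_{(1/2)}|b|_{(1/2)}\big(L|g|_{(-1/2)}^2+e^{-L}|g|_2^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Splitting the sum at $|j|=2|m|$ shows that
\[
\sum_{j+l=m}\frac1{\langle j\rangle\langle l\rangle}\le C\frac{\log(2+|m|)}{\langle m\rangle}.
\]
By the Cauchy--Schwarz inequality,
\[
\sum_m\frac{\langle m\rangle}{\log(2+|m|)}|\widehat{(ab)}_m|^2\le C\sum_{j,l}\langle j\rangle|\hat a_j|^2\langle l\rangle|\hat b_l|^2=C|a|_{(1/2)}^2|b|_{(1/2)}^2 .
\]
Now use Parseval's identity, the Cauchy--Schwarz inequality once more, and $\log(2+|m|)\le L+3e^{-L}\langle m\rangle$.
\end{proof}

\begin{lemma}[Locality of the heat flow]\label{lem:heat}
In the notation of Section~\ref{sec:non}, $\cK\colon L^\infty(G_T)^2\to Z$ is bounded. Let $\ell(x)$ be a linear vector field, $0<d<R\le2\rho$ and $0<\tau\le T$. Assume that $|g(t,x)|+|\eta(t)|\le M$ everywhere and that $|g-\eta\ell|\le\delta$ for $t<\tau$, $|x|<R$. Then $\cK g-(\int_0^t\eta)\ell$ and its horizontal gradient are bounded by
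\[
C\big(\delta+Me^{-cd^2/\tau}\big)\qquad\text{for }t<\tau,\ |x|<R-d,
\]
where $c,C>0$ depend only on $G$, $T$, $\rho$ and $\ell$.
\end{lemma}

\begin{proof}
The Dirichlet heat kernel $H$ of $G$ satisfies
\[
|\nabla_x^jH(t,x,x')|\le Ct^{-1-j/2}e^{-2c|x-x'|^2/t},\qquad j=0,1,\quad 0<t\le T,
\]
see \cite[Chapter IV, Theorem 16.3]{LSU}. (On the torus this follows by periodizing the Gaussian.) As $t^{-1/2}$ is integrable, $\cK$ is bounded.

Fix $\chi\in C_c^\infty(G)$ equal to $1$ for $|x|\le2\rho$, and put $\sigma(t)=\int_0^t\eta$. Then
\[
\cK g-\sigma\chi\ell=\cK\big(g-\eta\chi\ell+\sigma\Dh(\chi\ell)\big).
\]
For $t<\tau$, the source on the right is at most $\delta$ on $\{|x|<R\}$ and at most $CM$ elsewhere. The kernel bounds give the claim.
\end{proof}

\end{document}
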